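# Optimal Counterfactual Full-Duplex Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many channel uses two remote parties need to exchange information counterfactually with erasure probability $\epsilon$. Protocols built from nested quantum Zeno gates take on the order of $\epsilon^{-3}$ uses for one qubit in each direction, and $n^4\epsilon^{-3}$ uses when repeated for $n$ qubits. We show that the optimum for exchanging two unknown $n$-qubit states is $\Theta\big(\epsilon^{-2}[1+n/\log(1/\epsilon)]^2\big)$, under either the continuous-path or the weak-trace criterion. The exchange is exact and requires neither preshared entanglement nor a classical announcement. Under the path criterion, the optimal leading constant is $8$ in two regimes of growing message length, and the optimal cost of quantum duplex coding is $(1+o(1))/(2\epsilon^2)$. The protocols sacrifice one weak component of the photon at the outset and reuse it throughout.

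## 1 Introduction

In full-duplex communication, each of two parties is a sender and a receiver within the same run of a protocol. The messages may be classical bits or unknown quantum states. Such an exchange is *counterfactual* if no particle crosses the channel in the runs that succeed. The remaining runs are erased, and the basic question is how many channel uses are needed to make erasures rare.

Counterfactual communication grew out of interaction-free measurement [1] and its quantum Zeno (QZ) version [2], which detect an absorptive object (AO) without absorption. The chained QZ (CQZ) gate handles both the presence and the absence of the AO [3, 4]. Its counterfactuality rests on dark ports, which cut every continuous path from the channel to the accepting detectors. Vaidman argued that the photon should instead leave no weak trace in the channel [5], and Aharonov and Vaidman modified the gate accordingly [6].

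A quantum AO allows qubits to be transported [7] and exchanged [8]. Zaman, Shin, and Win [9] (see also [10]) introduced two full-duplex protocols. Their *quantum duplex coding* exchanges one bit using one Bell pair. Their *quantum telexchanging* exchanges one qubit using a one-bit announcement. Cao [11] and Salih *et al.* [12] later constructed universal counterfactual gates, including versions without a weak trace. All these constructions nest one Zeno process inside another, at a cost of order $\epsilon^{-3}$ channel uses (see Section 5).

The cycle numbers of the CQZ gate were optimized for a classical bit in [13]. General limits are known for counterfactual computation [14], for interrogating a classical absorber [15], and for the total squared amplitude sent through the channel [16]. To our knowledge, the optimal cost of a counterfactual exchange has not been determined.

This paper replaces the nesting by a *pilot*, a component of the photon with weight about $\epsilon$ that is never accepted. A CQZ gate discards a fresh component in every outer cycle, whereas one pilot serves the whole protocol. The results are the following.

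- *Quantum duplex coding:* One Bell pair and $(1+o(1))/(2\epsilon^2)$ channel uses suffice under the path criterion. No amount of preshared entanglement improves the constant.

- *Quantum telexchanging:* Let $T_\star(n,\epsilon)$ be the least number of channel uses for an exact exchange of two $n$-qubit states, without preshared entanglement or classical messages. Under either criterion, uniformly in $n\ge1$ and $0<\epsilon\le1/4$,
$$
T_\star(n,\epsilon)=\Theta\!\left(\frac1{\epsilon^2}\Big[1+\frac{n}{\log(1/\epsilon)}\Big]^2\right).\tag{1}
$$
Under the path criterion, as $\epsilon\to0$,
$$
T_\star(n,\epsilon)=\frac{8+o(1)}{\epsilon^2}\times
\begin{cases}
1,& n\to\infty,\ 4^n\epsilon\to0,\\[2pt]
n^2/\log^2(1/\epsilon),& n/\log(1/\epsilon)\to\infty.
\end{cases}\tag{2}
$$
Moreover, whenever $4^n\epsilon\to0$, every unitary on $n+n$ qubits can be implemented under this criterion with $(8+o(1))/\epsilon^2$ uses.

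Section 2 sets up the model and builds the gates. Sections 3 and 4 give the protocols and converses for duplex coding and telexchanging. Section 5 compares the costs with earlier ones, and Section 6 concludes.

*Notations:* States are unnormalized, and the *weight* of a vector is its squared norm. Bold lowercase letters denote real coordinate vectors. A *reflection* is a Hermitian unitary, $X$ and $Z$ are Pauli operators, and $\log$ has base two.

## 2 Counterfactual Quantum Communication

### 2.1 Channel Model

Alice holds finitely many qubits, any of which she can use as the AO. Its states $|0\rangle_{\rm AO}$ and $|1\rangle_{\rm AO}$ mean absence and presence. Bob holds a finite quantum memory and a photon with finitely many paths. A protocol is a finite sequence of steps. Each step is a local unitary or a *channel use*
$$
I-|1\rangle\langle1|_{\rm AO}\otimes\Pi,
$$
where $\Pi$ projects onto the path that leads to Alice and back. The missing weight is the probability of absorption. Only channel uses are counted, and their number is $T$.

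At the end, Bob accepts if the photon is in his home path $\mathrm h$. Otherwise the run is erased, which must have probability at most $\epsilon$ for every message. Accepted runs must be exactly correct. For a unitary task $U$, this means that the accepted vector is $U|\Psi\rangle$ tensored with an ancillary vector independent of the input $|\Psi\rangle$. As in [9], one extra use can inform Alice of an erasure: Bob directs all unaccepted light to a present AO.

We consider two criteria of counterfactuality, each required for every message.

- *Path criterion.* A configuration is a computational basis state of both laboratories. It is *exposed* after a step if its amplitude is nonzero and one of two conditions holds. Either the step is a channel use and the configuration has the photon in the channel, or the step has a nonzero matrix element to it from a configuration exposed just before. No accepted configuration may be exposed at the end. This formalizes the dark-port argument of [4, 9].

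- *Trace criterion.* After any channel use, apply $\Pi$ to the state and run the rest of the protocol. The accepted part of the result must vanish. A weak probe in the channel then records no first-order trace in accepted runs [5, 6].

Let $|\alpha_t\rangle$ and $|\beta_t\rangle$ be the components entering the channel at use $t$ with the AO absent and present, respectively. Let $a_t$ and $b_t$ be their norms. Either criterion implies
$$
a_t^2+\sum_{s\le t}b_s^2\le\epsilon.\tag{3}
$$

For the path criterion, let $\psi,\psi'$ be the states before and after a local unitary $V$, and let $r,r'$ be their exposed parts. The vector $Vr$ is supported on configurations that are exposed or have zero amplitude in $\psi'$. Hence
$$
\|r\|^2=\langle Vr|\psi'\rangle=\langle Vr|r'\rangle\le\|r\|\,\|r'\|.
$$
A channel use lowers the exposed weight by at most the absorbed weight. The sum of the exposed and absorbed weights therefore never decreases. It is at least the left side of (3) after use $t$, and at most $\epsilon$ at the end.

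For the trace criterion, deleting $|\alpha_t\rangle$ after use $t$ does not change the accepted vector. The remaining steps are contractions, so $1-\epsilon\le1-\sum_{s\le t}b_s^2-a_t^2$. This is again (3).

Put $e_t=\epsilon-\sum_{s\le t}b_s^2$. Then $a_t^2b_t^2\le e_t(e_{t-1}-e_t)\le(e_{t-1}^2-e_t^2)/2$. Summing and applying the Cauchy–Schwarz inequality gives
$$
\sum_ta_tb_t\le\epsilon\sqrt{T/2},\qquad\sum_tb_t^2\le\epsilon.\tag{4}
$$

The products $a_tb_t$ limit how fast Alice's state can change. Drop the index $t$, and let $\rho_\alpha$, $\rho_\beta$, and $\Delta$ be the partial traces over Bob of $|\alpha\rangle\langle\alpha|$, $|\beta\rangle\langle\beta|$, and $|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha|$. The reduced states before and after the use are
$$
\rho=\rho_0+\rho_\alpha+\Delta+\rho_\beta,\qquad\rho'=\rho_0+\rho_\alpha,\tag{5}
$$
where $\rho_0\ge0$ comes from the light that stays with Bob. Here $\|\Delta\|_1\le2ab$ and $\operatorname{Tr}\rho_\beta=b^2$.

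### 2.2 QZ Gates

Before the first channel use, Bob splits the pilot off into a path $\mathrm p$. We call $\mathrm p$, the auxiliary paths used to process it, and all discarded paths the *rejected paths*. Auxiliary paths are fresh for each gate and are discarded afterwards.

An ordinary QZ gate can apply any reflection $V$ on Alice's qubits to the pilot alone.

1. Alice coherently computes the eigenvalue of $V$ into a fresh AO, with $-1$ as absence.
2. Bob repeats the following $L\ge3$ times. He rotates $\mathrm p$ toward an auxiliary path by $\vartheta/L$ and sends that path into the channel.
3. Bob discards the auxiliary path, and Alice uncomputes the AO.

The amplitude in $\mathrm p$ is multiplied by $\cos\vartheta$ for absence and by $\cos^L(\vartheta/L)$ for presence. By continuity, these factors are opposite for some $\vartheta\in(\pi/2,\pi)$. The gate then applies exactly $\eta V$, where
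$$
\eta^2\ge\cos^{2L}(\pi/L)\ge1-\pi^2/L.\tag{6}
$$
We call this *steering*. It acts as the identity outside the rejected paths, and Bob may condition it on his memory. Its loss is ignored until Section 2.5.

The next two gates use the pilot to flip a *flag* qubit of Alice, with orthonormal states $|u\rangle$ and $|f\rangle$, on one path $\mathrm m$:
$$
|\Xi\rangle\big(\sqrt\mu\,|u,\mathrm m\rangle+\sqrt x\,|u,\mathrm p\rangle\big)\ \to\
|\Xi\rangle\big(\sqrt{\tau\mu}\,|f,\mathrm m\rangle+\sqrt{x'}\,|u,\mathrm p\rangle\big),\tag{7}
$$
apart from discarded light. The weights are known, and $0<\mu\le w$ for a given bound $w$. The state $|\Xi\rangle$ of all other registers may be unknown. Components on other paths are unchanged. We call (7) a *flip* with transmittance $\tau$.

### 2.3 Pilot QZ Gates

Suppose that $0<x'<x$ and $x-x'\le w/2$. The pilot QZ (PQZ) gate performs (7) without exposing any configuration outside the rejected paths. It attains any $\tau<1-(x-x')^2/w^2$ with three steering gates and $2N$ further uses, where
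$$
N=\left\lceil\frac{w^2x}{2x'^2(x-x')}\right\rceil.\tag{8}
$$

We describe flag amplitudes by real vectors in the basis $\mathbf u=(1,0)$, $\mathbf f=(0,1)$. Let $\mathbf r$ be the vector in $\mathrm p$. The light being flipped occupies unexposed *working paths* with vectors $\mathbf v_i$. Define
$$
\Lambda=\sum_i\mathbf v_i\mathbf v_i^{\mathsf T},\qquad\Gamma=\Lambda+\mathbf r\mathbf r^{\mathsf T}.
$$
Two families with the same $\Lambda$ differ by an orthogonal transformation of paths, after empty paths are added. Thus Bob can isolate any vector $\mathbf v$ with $\mathbf v\mathbf v^{\mathsf T}\le\Lambda$ in a working path $\mathrm q$. Gram matrices were used for counterfactual protocols in [16], and a reusable catalyst moves them in small steps in the query algorithms of [17].

*A local move.* Alice rotates her flag so that $\mathbf r=(r,0)$ in her computational basis. Bob isolates a vector with coordinates $(\theta,\nu)$ in that basis. He mixes $\mathrm p$ and $\mathrm q$ on a beam splitter with amplitudes $r/\bar r$ and $\theta/\bar r$, where $\bar r=\sqrt{r^2+\theta^2}$. The outputs are
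$$
\mathrm p:\ (\bar r,\ \theta\nu/\bar r),\qquad\mathrm q:\ (0,\ r\nu/\bar r).\tag{9}
$$
Alice then undoes her rotation.

Before the beam splitter, only the first flag value in $\mathrm p$ can be exposed, because the second has zero amplitude. The beam splitter preserves the flag, and its port $\mathrm q$ is dark for the first value. Hence $\mathrm q$ stays unexposed. The move conserves $\Gamma$ and does not use the channel.

*Turning the pilot.* Let $\mathbf r$ and $\mathbf r'$ have equal norms and positive coordinates. Suppose that $\Gamma$ has a positive off-diagonal entry, and that $\Gamma-\mathbf r\mathbf r^{\mathsf T}$ and $\Gamma-\mathbf r'\mathbf r'^{\mathsf T}$ are positive definite. Then finitely many moves turn the pilot exactly into the direction of $\mathbf r'$, with an arbitrarily small increase of its weight.

To prove this, let $\mathbf v$ have norm $\|\mathbf r\|$ and polar angle $\varphi$. Then
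$$
\mathbf v^{\mathsf T}\Gamma^{-1}\mathbf v=c_0+c_1\cos2\varphi-c_2\sin2\varphi,\qquad c_2>0.
$$
This function has no local maximum in $(0,\pi/2)$. It is below one at $\mathbf r$ and $\mathbf r'$, and hence on the arc between them. So there is a $\nu>0$ with $\Gamma-\mathbf v\mathbf v^{\mathsf T}\ge3\nu^2I$ on that arc.

Divide the arc into $J$ equal angles. By (9), a move with suitable $\theta=O(1/J)$ turns the pilot through one angle and adds $O(1/J^2)$ to its weight. For large $J$, we have $|\theta|\le\nu$, and the total increase $O(1/J)$ is below $\nu^2$. Thus $\Lambda\ge2\nu^2I$ throughout, and every move is available.

*The gate.* Set $\sin\omega=w/(2Nx')$. By (8),
$$
\sin\omega\le\frac{x-x'}{w}\le\frac12,\qquad x\cos^{4N}\omega\ge x(1-2N\sin^2\omega)\ge x'.\tag{10}
$$
Let $\mathbf r_0$ and $\mathbf r_\omega$ be the unit vectors at angles $\pi/4$ and $\pi/4-\omega$, and let $\mathbf f_\omega=(\sin\omega,\cos\omega)$. Comparing entries shows that
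$$
\mathbf r_0\mathbf r_0^{\mathsf T}-\mathbf r_\omega\mathbf r_\omega^{\mathsf T}
=\tan\omega\,\big(\mathbf f_\omega\mathbf f_\omega^{\mathsf T}-\mathbf u\mathbf u^{\mathsf T}\big).\tag{11}
$$
The gate has four steps.

1. Bob splits $\mathrm m$ into two halves and takes the first as the working light, so that $\Lambda=(\mu/2)\mathbf u\mathbf u^{\mathsf T}$. The pilot is steered to $\mathbf r_0$.
2. The parties run $N$ cycles. In each, they turn the pilot to $\mathbf r_\omega$. Bob then sends it into the channel, while Alice uses her flag as the AO with $\mathbf r_0$ as absence. This projects the pilot back onto $\mathbf r_0$ and multiplies its weight by $\cos^2\omega$.
3. They steer the pilot to $(1,-1)/\sqrt2$ and repeat step 2 on the second half, with $\mathbf f$ replaced by $-\mathbf f$.
4. Bob combines the two outputs as described below, and the pilot is steered back to $\mathbf u$.

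First suppose that turning leaves the pilot weight unchanged. By (10), this weight is always at least $x'$. By (11), a cycle with pilot weight $\xi$ moves weight $\xi\tan\omega$ within $\Lambda$ from $\mathbf u\mathbf u^{\mathsf T}$ to $\mathbf f_\omega\mathbf f_\omega^{\mathsf T}$. Since $Nx'\tan\omega\ge\mu/2$, the pilot is more than sufficient. Given $0<\lambda<1$, Bob can therefore park part of it during step 2 so that this step ends with
$$
\Lambda=\frac\mu2\big[(1-\lambda)\mathbf u\mathbf u^{\mathsf T}+\lambda\mathbf f_\omega\mathbf f_\omega^{\mathsf T}\big].\tag{12}
$$
The parked and active parts then have the same flag state and recombine without loss.

The actual moves approximate this evolution arbitrarily well. The initial $\Lambda$ is singular, but one preliminary move with $\mathbf v$ a small multiple of $\mathbf u$ makes it positive definite. Indeed, this move leaves a positive multiple of $\mathbf u\mathbf u^{\mathsf T}$ and adds a working vector orthogonal to $\mathbf r_0$. It changes $\Lambda$ and $\mathbf r$ arbitrarily little.

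Every ideal cycle ends with $\Lambda$ positive definite and has a positive off-diagonal entry in $\Gamma$. These strict conditions survive small perturbations, so the turning argument applies to each of the finitely many cycles in succession.

For $\lambda'<\lambda$, the matrix (12) exceeds $(\lambda'\mu/2)\mathbf f_\omega\mathbf f_\omega^{\mathsf T}$ by a positive definite matrix. The same holds for the actual $\Lambda$ when the approximation is close enough. Bob can thus extract *exactly* the vectors $\sqrt{\lambda'\mu/2}\,(\sin\omega,\pm\cos\omega)$ from the two halves. A balanced beam splitter turns them into $\sqrt{\lambda'\mu}\cos\omega\,\mathbf f$ in path $\mathrm m$, and he discards the other working light. This gives (7) with any $\tau<\cos^2\omega$, which by (10) covers the stated range.

### 2.4 Trace-Free QZ Gates

For any integer $N>\pi^2(1+w/x)$, the trace-free QZ (TQZ) gate performs (7) with
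$$
x'=x,\qquad\tau\ge1-\frac{\pi^2(1+w/x)}{N}.\tag{13}
$$
It takes two steering gates and $2N+2$ further uses. It drags a vector by successive projections, in the manner of [18].

Consider the real space of three paths $\mathbf m,\mathbf p,\mathbf s$, with $\mathbf s$ initially empty. Define $\gamma$, $\mathbf e$, $\varphi$, and $\varphi'$ by
$$
\tan^2\gamma=\frac xw,\quad\mathbf e=\cos\gamma\,\mathbf m+\sin\gamma\,\mathbf p,\quad
\sin\frac\varphi2=\frac{\sin(\pi/2N)}{\sin\gamma},\quad\tan\frac{\varphi'}2=\cos\gamma\tan\frac\varphi2 .
$$
Let $R_j$ be the rotation by $\varphi$ about $\mathbf e$ for odd $j$, and by $-\varphi'$ about $\mathbf m$ for even $j$. The quaternion of $R_2R_1$ is
$$
\Big(\cos\frac{\varphi'}2-\sin\frac{\varphi'}2\,\mathbf m\Big)
\Big(\cos\frac\varphi2+\sin\frac\varphi2\cos\gamma\,\mathbf m+\sin\frac\varphi2\sin\gamma\,\mathbf p\Big).
$$
Its vector part is orthogonal to $\mathbf m$ and has norm $\sin(\pi/2N)$. So $R_2R_1$ rotates by $\pi/N$ about an axis orthogonal to $\mathbf m$, and $(R_2R_1)^N\mathbf m=-\mathbf m$.

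Starting from $\mathbf v_0=\mathbf m$, choose a unit vector $\mathbf c_j$ orthogonal to both the axis of $R_j$ and $R_j\mathbf v_{j-1}$. Put $\mathbf v_j=(I-\mathbf c_j\mathbf c_j^{\mathsf T})\mathbf v_{j-1}$. This projection keeps the axial component. It rotates the perpendicular component and multiplies it by the cosine of the rotation angle. Since $\varphi'\le\varphi$, we get $\|\mathbf v_j-R_j\mathbf v_{j-1}\|\le1-\cos\varphi$. Therefore
$$
\tau:=-\mathbf m^{\mathsf T}\mathbf v_{2N}\ge1-2N(1-\cos\varphi)\ge1-\frac{\pi^2}{N\sin^2\gamma},
$$
which is the bound in (13).

Alice uses her flag as the AO, with the identification
$$
|u\rangle=\frac{\sqrt\tau\,|0\rangle+|1\rangle}{\sqrt{1+\tau}},\qquad
|f\rangle=\frac{|0\rangle-\sqrt\tau\,|1\rangle}{\sqrt{1+\tau}}.
$$

1. The pilot is steered to $|0\rangle$, and all of it is sent into the channel once.
2. Bob parks part of the pilot so that the absence component in $\mathrm m$ and $\mathrm p$ is proportional to $\mathbf e$. This is possible because $\mu\le w$.
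3. For $j=1,\dots,2N$, he sends the mode $\mathbf c_j$ into the channel and returns it to its place.
4. He sends $\mathrm p$ into the channel once more, discards $\mathrm s$, and recombines the pilot. It is then steered back to $|u\rangle$.

The channel uses leave the absence component unchanged. The presence amplitude in $\mathrm m$ is multiplied by $-\tau$, and the one in $\mathrm p$ is absorbed in step 4. Thus $|u\rangle$ becomes $\sqrt\tau|f\rangle$ in $\mathrm m$.

Two properties of this gate will give the trace criterion.

- Any vector that enters on rejected paths leaves on rejected paths. Step 1 removes the presence component in $\mathrm p$, and step 3 is the identity for absence.
- Every $|\alpha_t\rangle$ arising in the gate leaves on rejected paths. For odd $j$ it is zero, since $\mathbf c_j\perp\mathbf e$. For even $j$ it lies in $\mathrm p$ and $\mathrm s$, since $\mathbf c_j\perp\mathbf m$, and the rest of step 3 does not move it. All other uses involve only rejected paths.

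### 2.5 Counterfactual Cascades

Each protocol below consists of $G$ flips with a common bound $w$ and a common transmittance $\tau$. Put $W=Gw$. The protocols have the following properties.

- $W\ge1/2$, and there are at most $8G$ steering gates in total.
- Outside the flips and the initial splitting, rejected paths never mix with other paths.
- The accepted weight is $(1-x_{\rm in})\tau^{\lceil W\rceil}$, where $x_{\rm in}$ is the initial pilot weight.

By Sections 2.3 and 2.4, such a cascade meets the path criterion with PQZ gates and the trace criterion with TQZ gates. We now count its channel uses when $\epsilon\le w/8$.

For $0<\delta\le1/4$, take $x_{\rm in}=(1-\delta)\epsilon$ and $L=\lceil8\pi^2G/\delta\rceil$. By (6), steering loses at most $\delta\epsilon$ of pilot weight and takes $O(G^2/\delta)$ uses. We may therefore treat it as lossless for a nominal pilot of weight $x_0=(1-2\delta)\epsilon$, with the surplus parked between steering gates. The erasure probability is at most $\epsilon$ provided that
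$$
2W(1-\tau)\le\delta\epsilon.\tag{14}
$$

For PQZ gates, let $\delta=2\epsilon/w$ and let flip $j$ lower the nominal weight to
$$
x_j=x_0\sqrt{1-j/(G+1)}.
$$
Since $x_{j-1}-x_j<\epsilon/\sqrt G$, the value $\tau=1-\epsilon^2/(Gw^2)$ is admissible, and it satisfies (14). By (8), flip $j$ takes at most
$$
2+\frac{2w^2(G+1)}{x_0^2}\Big(1+\frac1{G+1-j}\Big)
$$
uses besides steering. Summing over $j$ and using $G^2/\delta=\delta W^2/(4\epsilon^2)$ gives
$$
T\le\frac{2W^2}{\epsilon^2}\left[1+O\Big(\frac\epsilon w+\frac{\log 2G}{G}\Big)\right].\tag{15}
$$

For TQZ gates, let $\delta=1/4$ and $N=\lceil24\pi^2Ww/\epsilon^2\rceil$. Then (13) with $x=\epsilon/2$ gives (14), and
$$
T\le G(2N+2)+O(G^2)=O(W^2/\epsilon^2).\tag{16}
$$
The implied constants in (15) and (16) are absolute.

## 3 Quantum Duplex Coding

This section finds the optimal cost of exchanging one classical bit.

### 3.1 Protocol

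The ideal protocol is that of [9]. Alice and Bob hold bits $y$ and $z$ and apply $Z^y$ and $X^z$ to their halves of a Bell pair. Up to a global sign, the state is
$$
\frac1{\sqrt2}\Big(|z\rangle_{\rm A}|0\rangle_{\rm B}+(-1)^y|z\oplus1\rangle_{\rm A}|1\rangle_{\rm B}\Big).
$$
Flipping Alice's qubit in the second term leaves her with $|z\rangle$. Bob reads $y$ in the Hadamard basis.

### 3.2 PQZ Duplex Coding

Alice's qubit serves as the flag, with $|u\rangle=|z\oplus1\rangle$ and $|f\rangle=|z\rangle$.

1. Bob splits off the pilot. Its term with $|0\rangle_{\rm B}$ is steered by $(-1)^yX$. Both pilot terms now carry $(-1)^y|u\rangle$, so Bob can rotate his qubit to $|1\rangle_{\rm B}$ on the pilot path.
2. He divides the term with $|1\rangle_{\rm B}$ in the home path into $G$ equal parts. The parties flip these in turn, and Bob recombines them.
3. He attenuates the weight of the other term by $\tau$, and both parties decode.

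Bob's operations do not depend on $y$. Alice's can be made independent of $z$ as follows. Her absence states in the cycles are the rays $(|0\rangle\pm|1\rangle)/\sqrt2$ for both values of $z$. For each local move and steering gate, she runs the versions for $z=0$ and $z=1$ in succession. Bob takes part only in the relevant version, and the other acts as the identity.

There are at most $6G+2$ steering gates, with $w=1/(2G)$ and $W=1/2$. Taking $G=\lceil\epsilon^{-1/2}\rceil$ in (15) gives $T\le(1+o(1))/(2\epsilon^2)$.

### 3.3 Converse

Allow any preshared state and either criterion, and let $\epsilon\le1/4$. Fix $y$. Alice's reduced states for $z=0$ and $z=1$ are initially equal. At the end, her $\pm1$ decision observable has expectation at least $1-2\epsilon$ in one and at most $-(1-2\epsilon)$ in the other. Their difference therefore has trace norm at least $2(1-2\epsilon)$.

Local steps preserve this norm. By (4) and (5), the channel uses change each state by a total of at most $2\epsilon\sqrt{T/2}+\epsilon$. Hence
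$$
T\ge\frac{(1-3\epsilon)^2}{2\epsilon^2}.
$$
PQZ duplex coding is thus optimal to leading order. It forms a full-duplex binary erasure channel with bidirectional capacity $2-(\sqrt2+o(1))/\sqrt T$ bits per Bell pair.

## 4 Quantum Telexchanging

This section proves (1) and (2). Throughout, $d=2^n$.

### 4.1 Protocol

The protocols use one nonlocal primitive, a *distributed controlled-Pauli* (D-CP) operation
$$
\frac1{\sqrt K}\sum_{k=0}^{K-1}|k\rangle_{\rm C}\,Q_k|\Psi\rangle\ \to\
\frac1{\sqrt K}\sum_{k=0}^{K-1}|k\rangle_{\rm C}\,P_kQ_k|\Psi\rangle.\tag{17}
$$
Here C is a register of Bob and $K$ is a power of two. The operators $P_k,Q_k$ are known Hermitian Pauli strings on Alice's qubits, and $|\Psi\rangle$ is an unknown joint state. Bob can enlarge $K$ by appending idle qubits in uniform superposition to C.

Let $\sigma_k$ run over the $d^2$ Pauli strings on $n$ qubits, let $|\Phi\rangle$ consist of $n$ Bell pairs, and put $|\Phi_k\rangle=(\sigma_k\otimes I)|\Phi\rangle$. The teleportation identity reads
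$$
|\xi\rangle_1|\Phi\rangle_{23}=\frac1d\sum_k|\Phi_k\rangle_{12}\,\sigma_k|\xi\rangle_3.\tag{18}
$$
The two ideal circuits below adapt Harrow's coherent communication identities [19]. The first is also related to the group constructions of [20].

*Short messages.* Any unitary $U$ on the message registers A and B, including their exchange, takes two D-CP operations with $K=d^2$.

1. The parties apply (17) with $Q_k=I$ and $P_k=\sigma_k$ on A.
2. Bob identifies $|k\rangle_{\rm C}$ with $|\Phi_k\rangle_{{\rm C}_1{\rm C}_2}$. By (18), Alice's message is now in ${\rm C}_1$, and he applies $U$ to ${\rm C}_1{\rm B}$.
3. By (18) again, the state is $d^{-1}\sum_k|k\rangle\,\sigma_kU|\Psi\rangle$. Applying (17) with $P_k=Q_k=\sigma_k$ leaves $U|\Psi\rangle$ in AB and decouples C.

*Long messages.* Divide the messages into blocks of $\ell$ qubits, padding the last, and set $K=4^\ell$. Two D-CP operations with $Q_k=I$ and $P_k=X^k$ on fresh qubits create $4\ell$ Bell pairs. Each pair of blocks is then exchanged as follows.

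1. Each party rotates its block and its halves of $\ell$ pairs from the Bell basis to the computational basis, the two parties using disjoint pairs. By (18), Alice and Bob hold $2\ell$-bit labels $y$ and $z$ in uniform superposition. Bob has Alice's block up to $\sigma_y$, and Alice has Bob's up to $\sigma_z$.
2. Controlled on their labels, they apply $Z^y$ and $X^z$ to the remaining $2\ell$ pairs ${\rm A'C}$, which gives
$$
\frac1{\sqrt K}\sum_k(-1)^{y\cdot(k\oplus z)}|k\oplus z\rangle_{\rm A'}|k\rangle_{\rm C}.
$$
The joint state has the input form of (17), with $Q_k$ acting as $Z^k$ on Alice's label and as $X^k$ on ${\rm A'}$.
3. They apply (17) with $P_k=X^k$ on ${\rm A'}$, and Bob applies Hadamard gates to C. This yields $(-1)^{y\cdot z}|z\rangle_{\rm A'}|y\rangle_{\rm C}$.
4. Both parties now hold both labels. Alice removes the sign, and each party undoes its Pauli string. The labels factor out as $K^{-1}\sum_{y,z}|y,z\rangle|y,z\rangle$, which restores all $4\ell$ Bell pairs.

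The whole exchange takes $2+\lceil n/\ell\rceil$ D-CP operations.

### 4.2 Pilot-Assisted Telexchanging

Between D-CP operations, Alice's flag is $|u\rangle$, and the home and pilot paths carry the same state of the other registers. Local gates act on both paths alike. One operation (17) is carried out in three steps.

1. For each $k$, steer the pilot term $|k\rangle_{\rm C}$ by $Q_k$. All terms are attenuated equally, so C factors out and the pilot carries $|\Psi\rangle$. Bob can now set C freely on the pilot path.
2. For each $k$ in turn, do the following.
   - Alice applies $P_k$ controlled on the flag being $|f\rangle$.
   - Bob sets the pilot's register to $|k\rangle$, and the pilot is steered by $Q_k$.
   - Bob routes the home term $|k\rangle_{\rm C}$ to $\mathrm m$. The parties perform (7) with $|\Xi\rangle=|k\rangle Q_k|\Psi\rangle$, and he routes it back.
   - The pilot is steered by $Q_k$ again, and Alice repeats her controlled $P_k$.
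3. Bob restores the uniform superposition of C on the pilot path. Each term is steered by $P_kQ_k$ together with the exchange $|u\rangle\leftrightarrow|f\rangle$. This operator is a reflection up to a phase, which Bob supplies. Alice then resets the flag from $|f\rangle$ to $|u\rangle$.

In pass $k$ of step 2, earlier terms receive $P_k$ twice, later terms do not receive it, and term $k$ receives it once. The home path therefore undergoes exactly (17), with its weight multiplied by $\tau$. Step 3 gives the pilot the same state.

Each D-CP operation takes $K$ flips with $w=1/K$, and at most $7K$ steering gates. For $S$ operations we have $G=SK$ and
$$
W=S.
$$
The number $K$ cancels because the entire pilot serves each term in turn.

For short messages, $W=2$. If $4^n\epsilon\to0$, choose $K\ge4^n$ with $K\to\infty$ and $K\epsilon\to0$. Then (15) gives
$$
T\le(8+o(1))/\epsilon^2\tag{19}
$$
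for every unitary $U$.

For long messages, $W=2+\lceil n/\ell\rceil$. After decreasing $\epsilon$ by a constant factor, we may assume $\epsilon\le1/32$. Take the largest $\ell$ with $4^\ell\epsilon\le1/8$. Then (15) and (16) give the upper bound in (1) under each criterion.

If $\epsilon\to0$ and $n/\log(1/\epsilon)\to\infty$, take instead the largest $\ell$ with $4^\ell\epsilon\le1/\log(1/\epsilon)$. Then $W=(2+o(1))n/\log(1/\epsilon)$, and (15) gives
$$
T\le\frac{(8+o(1))\,n^2}{\epsilon^2\log^2(1/\epsilon)}.\tag{20}
$$

### 4.3 Converse

Consider any exact exchange that meets either criterion and starts with unentangled pure ancillas. Let A and B be maximally entangled with reference systems ${\rm R_A}$ and ${\rm R_B}$. The weights $a_t^2$ and $b_t^2$ are then averages over basis messages, so (3) and (4) still hold. In the accepted output, A is maximally entangled with ${\rm R_B}$, and B with ${\rm R_A}$.

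*Short messages.* Let $\rho$ be the state of Alice's laboratory and both references. We use two families of operators.

- $M$ acts on her laboratory and ${\rm R_B}$, with $0\le M\le I$ and $\operatorname{Tr}_{\rm R_B}M=I/d$.
- $E=|v\rangle\langle v|\otimes I_{\rm R_B}$, where $|v\rangle$ is a unit vector of her laboratory and ${\rm R_A}$.

Define
$$
F(\rho)=\max_M\operatorname{Tr}M\rho-\max_E\operatorname{Tr}E\rho.
$$
The first term measures how much of Bob's message has arrived. The second falls as Alice's side becomes entangled with Bob's. Local unitaries leave $F$ unchanged.

Initially $F=d^{-2}-1$. At the end, the projector onto $|\Phi\rangle_{\rm AR_B}$ shows that the first term is at least $1-\epsilon$. The accepted state is maximally mixed on ${\rm AR_A}$ and uncorrelated with the ancillas, so the second term is at most $d^{-2}+\epsilon$. Hence $F$ increases by at least $2-2d^{-2}-2\epsilon$.

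For any $M$ and $E$, the positive operator $\langle v|M|v\rangle$ on ${\rm R_B}$ has trace $1/d$. Thus $\|M^{1/2}E\|\le d^{-1/2}$, and
$$
\|M+E\|=\left\|\begin{pmatrix}M&M^{1/2}E\\EM^{1/2}&E\end{pmatrix}\right\|\le1+d^{-1/2}.\tag{21}
$$
For one channel use, choose $M$ optimal for $\rho'$ and $E$ optimal for $\rho$. By (5),
$$
F(\rho')-F(\rho)\le\operatorname{Tr}(M-E)(\rho'-\rho)\le|\operatorname{Tr}(M-E)\Delta|+b^2.
$$
Let $Z$ act on the AO. Since $Z\Delta Z=-\Delta$,
$$
2\operatorname{Tr}(M-E)\Delta=\operatorname{Tr}\big[(M+ZEZ)-(ZMZ+E)\big]\Delta.
$$
Both parenthesized operators are positive and obey (21), so their difference has norm at most $1+d^{-1/2}$. One use therefore raises $F$ by at most $(1+d^{-1/2})ab+b^2$. Summing with (4) yields
$$
\epsilon\sqrt{T/2}\ \ge\ \frac{2-2d^{-2}-3\epsilon}{1+d^{-1/2}}.\tag{22}
$$

*Long messages.* Now trace out ${\rm R_B}$ together with Bob, and let $H(\rho)=-\operatorname{Tr}\rho\ln\rho$. Initially $H=0$. The normalized accepted state has entropy at least $2n\ln2$. By concavity and $\operatorname{Tr}\rho\le1$, the final value of $H$ is at least $2n(1-\epsilon)\ln2$.

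We show that one channel use satisfies the dimension-free bound
$$
H(\rho')-H(\rho)\le2ab\ln(4/a)+3b^2.\tag{23}
$$
It is an analogue, for absorption, of the entangling-rate bounds for Hamiltonians studied in [21].

Put $\varsigma=\rho+\rho_\beta$, so that $\operatorname{Tr}\varsigma\le2$. By (5), $2\varsigma-\rho'$ equals $\rho_0$ plus the reduced state of $|\alpha\rangle+2|\beta\rangle$. Hence $\rho_\alpha\le\rho'\le2\varsigma$, and we may work on the support of $\varsigma$. Klein's inequality gives
$$
H(\rho')\le-\operatorname{Tr}\rho'\ln\varsigma+2b^2.
$$
Operator monotonicity of the logarithm gives $-\operatorname{Tr}\rho\ln\varsigma\le H(\rho)$, and $\varsigma\le2I$ gives $\operatorname{Tr}\rho_\beta\ln\varsigma\le b^2$. Substituting $\rho'=\rho-\Delta-\rho_\beta$, we obtain
$$
H(\rho')-H(\rho)\le2\operatorname{Re}\langle\beta|\ln\varsigma|\alpha\rangle+3b^2.\tag{24}
$$

If $a=0$, this proves (23). Otherwise take a Schmidt decomposition $|\alpha\rangle=\sum_i\sqrt{p_i}\,|i\rangle|i'\rangle$ with $p_i>0$, and a spectral decomposition $\varsigma=\sum_js_j|s_j\rangle\langle s_j|$. The vector
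$$
|\tilde\alpha\rangle=\sum_i\sqrt{p_i}\,\ln(p_i/a)\,|i\rangle|i'\rangle
$$
has the AO absent, so it is orthogonal to $|\beta\rangle$.

Let the random variable $\mathsf L$ equal $\ln(as_j/p_i)$ with probability $p_i|\langle s_j|i\rangle|^2/a^2$. Then
$$
\big\|\ln\varsigma\,|\alpha\rangle-|\tilde\alpha\rangle\big\|^2=a^2\,\mathbb E\,\mathsf L^2.
$$
Moreover, using $\rho_\alpha\le2\varsigma$ for the second bound,
$$
\mathbb E\,e^{\mathsf L}\le\frac{\operatorname{Tr}\varsigma}{a}\le\frac2a,\qquad
\mathbb E\,e^{-\mathsf L}=\frac{\operatorname{Tr}\rho_\alpha^2\varsigma^{-1}}{a^3}\le\frac2a.
$$
The function $t\mapsto\cosh\sqrt t$ is convex. Jensen's inequality gives $\cosh\sqrt{\mathbb E\,\mathsf L^2}\le2/a$, and hence $\sqrt{\mathbb E\,\mathsf L^2}\le\ln(4/a)$. Subtracting $|\tilde\alpha\rangle$ in (24) and applying the Cauchy–Schwarz inequality proves (23).

To sum (23), use (4) together with
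$$
a\ln(4/a)\le a\ln(4/\sqrt\epsilon)+\sqrt\epsilon/e,\qquad\sum_tb_t\le\sqrt{T\epsilon}.
$$
The final entropy is at most $\epsilon\sqrt{T/2}\,[\ln(16/\epsilon)+2\sqrt2/e]+3\epsilon$. Since $16e^{2\sqrt2/e}<46$ and $3/\ln2<5$,
$$
\epsilon\sqrt{T/2}\ \ge\ \frac{2n(1-\epsilon)-5\epsilon}{\log(46/\epsilon)}.\tag{25}
$$

For $\epsilon\le1/4$, the right side of (22) exceeds $0.4$, and the numerator in (25) is at least $n/4$. Together they give the lower bound in (1). In the first regime of (2), the bound (22) matches (19). In the second, (25) matches (20). This completes the proofs of (1) and (2).

## 5 Discussion

The duplex coding of [9] uses $K$ gates of $N$ cycles each. Expanding its success probability for small loss gives
$$
\epsilon\sim\frac{\pi^2}{8}\Big(\frac1K+\frac KN\Big).
$$
Minimizing $T=KN$ yields $T\sim27\pi^6/(2048\epsilon^3)\approx12.7\,\epsilon^{-3}$.

The telexchanging of [9] adds a CQZ gate with $M$ outer cycles. That gate loses weight of order $1/M+M/N$ in $MN$ uses, so it also costs $\Theta(\epsilon^{-3})$. The same gate underlies [8, 11, 12]. Exchanging $n$ qubits one at a time requires erasure probability about $\epsilon/n$ for each, and hence $\Theta(n^4\epsilon^{-3})$ uses.

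**Table 1.** Channel uses to leading order as $\epsilon\to0$, under the path criterion.

| Task | Nested Zeno gates | This paper | Lower bound |
|---|---|---|---|
| One bit each way, one Bell pair | $12.7\,\epsilon^{-3}$ | $\frac12\epsilon^{-2}$ | $\frac12\epsilon^{-2}$ |
| One qubit each way | $\Theta(\epsilon^{-3})$ | $8\epsilon^{-2}$ | $1.54\,\epsilon^{-2}$ |
| $n\to\infty$, $4^n\epsilon\to0$ | $\Theta(n^4\epsilon^{-3})$ | $8\epsilon^{-2}$ | $8\epsilon^{-2}$ |
| $n/\log(1/\epsilon)\to\infty$ | $\Theta(n^4\epsilon^{-3})$ | $\dfrac{8n^2}{\epsilon^2\log^2(1/\epsilon)}$ | $\dfrac{8n^2}{\epsilon^2\log^2(1/\epsilon)}$ |

The telexchanging protocol has two further advantages.

- It needs no classical announcement. Its success probability is also independent of the message, unlike that of [9]. Each direction is therefore exactly a quantum erasure channel, with capacity at least $n(1-2\epsilon)$ qubits per run [22].
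- At fixed $\epsilon\le1/4$, a single run with $T$ uses exchanges $\Theta(\sqrt T)$ qubits, which is optimal. Repeating a nested Zeno protocol reaches $\Theta(T^{1/4})$.

The results assume ideal optics, quantum memories, and free local operations. In particular, the PQZ gate uses many weak beam splitters per channel use, and their number is not optimized here. The lower bounds concern exact protocols, and no advantage is claimed for small $T$.

The two criteria are met by different gates, and the sharp constants are proved only for the path criterion. Neither criterion asks that the total squared amplitude sent through the channel be small, so the results are consistent with [16].

## 6 Conclusion

Reusing one sacrificed component of the photon lowers the cost of counterfactual full-duplex communication from cubic to quadratic in $1/\epsilon$. The matching converses determine the cost of exchanging $n$ qubits up to an absolute factor, under either criterion. Under the path criterion, they also fix the leading constant for duplex coding and for two regimes of telexchanging. The exact constants for fixed $n$, for $n$ comparable to $\log(1/\epsilon)$ outside the range $4^n\epsilon\to0$, and under the trace criterion remain open.
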